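\documentclass[11pt]{article}
\usepackage{fullpage,mathpazo,parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\sos}{\le_{\mathrm{sos}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\opnorm}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sum-of-Squares \& Gaussian Completion:\\ A Short Proof of Certification for High-Entropy Steps}
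\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandhu and Shi showed that a polynomial-size semidefinite program certifies, up to a constant factor, the largest average energy that a \emph{high-entropy step} (HES) distribution can reach on a spherical spin glass. We give a short proof. Adding noise completes an HES process to a standard Gaussian vector, which is then independent of the instance. A sum-of-squares proof can add this noise and remove it again. What remains is a bound on the singular values of a Gaussian matrix.

The certificate needs no graph matrices, no nuclear norm estimates and no smoothness of the covariances. Its degree does not depend on the accuracy $\eps$, and the constant factor improves from $e^{O(1/\eps^2)}$ to $\mathrm{poly}(1/\eps)$.
\end{abstract}

\section{Introduction}

Constant-degree Sum-of-Squares (SoS) proofs overestimate the maximum of a random polynomial of degree at least three on the sphere by a power of the dimension~\cite{BGL,HKP}. Sandhu and Shi~\cite{SS} showed that the loss is only a constant if the proof has to bound the \emph{average} of the polynomial over a high-entropy step (HES) process. Each step of such a process may depend on the instance and on the past, but it must be spread over linearly many directions. Their proof combines nuclear norm bounds for the joint moments of the steps, a graph matrix analysis of the Hessian, and a certified Taylor expansion. We ask:
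\begin{center}
\emph{Which simple property of high-entropy steps makes their energy certifiable?}
\end{center}
Our answer is that their sum can be completed to a standard Gaussian vector. The proof has three ideas.
\begin{itemize}
\item Following Maurey, add the missing covariance as noise. The law of the result does not depend on the instance.
\item Remove the noise from the objective with the backward heat operator. Only one matrix, the covariance of the noise, still carries the adaptivity of the process.
\item Bound the effect of that matrix by a polynomial in the completed vector. The mean of this polynomial is an ordinary Gaussian integral.
\end{itemize}
Section~\ref{sec:overview} states the program and outlines the argument, and Section~\ref{sec:prelim} fixes the proof system. Sections~\ref{sec:completion} and~\ref{sec:energy} build the certificate. Section~\ref{sec:feas} constructs a process of high energy.

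\subsection{Contributions}

\begin{definition}[HES distributions {\cite[Definition 1.2]{SS}}]\label{def:hes}
Random vectors $v_1,\dots,v_k\in\R^n$ are \emph{high-entropy steps} with parameter $\delta$ if each $v_i$ is Gaussian given the earlier steps, with a conditional second moment matrix of operator norm at most $1/(\delta n)$. This matrix must also be within $o(1)$, in some fixed moment of the Frobenius norm, of its projection onto bounded-degree polynomials in the earlier steps. The output is $\sigma=(v_1+\dots+v_k)/\sqrt k$.
\end{definition}

The Hamiltonian $H$, the threshold $\ALG$ and the constraints \eqref{P1}--\eqref{P5} are recalled in Section~\ref{sec:overview}.

\begin{theorem}[HES certificates for spherical spin glasses]\label{thm:main}
Fix a mixture $\nu$ of degree $d$ and $\eps\in(0,1)$. There are $k=O(1/\eps)$ and $\delta=\Omega(\eps^{3/2})$ such that the following hold with probability $1-o(1)$ over $H$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\nu$.
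\begin{enumerate}
\item \textbf{Certification.} The program \eqref{P1}--\eqref{P5} has a SoS certificate of degree $O(1)$ and size $\mathrm{poly}(n,1/\eps)$ for
\[ \E H(\sigma)\le O(\eps^{-3d/4})\cdot n\,\ALG . \]
The certificate uses only \eqref{P3} and \eqref{P4}. It therefore applies to every HES distribution with parameters $k,\delta$, however that distribution depends on $H$.
\item \textbf{Feasibility.} There is a process satisfying \eqref{P1}--\eqref{P5}, and also an HES distribution in the sense of Definition~\ref{def:hes}, with
\[ \E H(\sigma)\ge(1-\eps)\,n\,\ALG . \]
\item \textbf{Full replica symmetry breaking (fRSB).} If $(\nu'')^{-1/2}$ is concave on $(0,1]$, both statements hold with $\max_{\norm x=1}H(x)$ in place of $n\,\ALG$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.4]{SS}, where the factor in part 1 is $e^{O(1/\eps^2)}$. That paper also states a general template, \cite[Theorem 1.1]{SS}. Its conclusion follows by adding two of the proofs that it assumes, namely $H\le\tilde H$ on the sphere and the stepwise bound at $i=k$. The substance is thus the spin glass statement above.

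\subsection{Related work}

\textbf{The HES hierarchy.} The hierarchy, the theorem and the use of randomized Hessian ascent for feasibility are from~\cite{SS}. We know of no other proof, and we use none of the lemmas of that paper. A footnote there suggests that Stein's lemma could simplify its moment bounds. Our route avoids those bounds.

\textbf{Gaussian completion.} Completing a martingale to a Gaussian is an idea of Maurey, recorded by Eldan and Lehec~\cite[Section 3]{EL}. A discrete-time version appears in~\cite[Theorem 4.8]{Erc}. These works use it to compare expectations of convex functions. We carry it out in SoS, by a Lindeberg-type telescoping sum, and invert it to treat a non-convex objective.

\textbf{Certificates for random tensors.} Flattening a tensor and bounding a centered Gram matrix is standard~\cite{HSS,BGL}. A different Gaussian comparison, based on chaining, gives SoS certificates for subgaussian distributions in~\cite{DHPT}.

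\textbf{Hessian ascent.} The algorithm, and the net argument that controls the Hessian uniformly, are due to Subag~\cite{Sub}. Approximate spectral projectors serve as step covariances in~\cite{SS,JSS}. Section~\ref{sec:feas} adapts these ideas.

\section{Technical Overview}\label{sec:overview}

Throughout, $\norm\cdot$ is the Euclidean (Frobenius) norm of a tensor, $g\sim\cN(0,I_n)$, and $n\to\infty$ with all other parameters fixed.

\subsection{The spherical spin glass problem}

Let $\gamma_2,\dots,\gamma_d\ge0$ with $\gamma_d>0$, and let $T_p\in(\R^n)^{\ot p}$ be independent tensors with i.i.d.\ standard Gaussian entries. Set
\[
H(x)=\sqrt n\sum_{p=2}^d\gamma_p\ip{T_p,x^{\ot p}},\qquad
\nu(q)=\sum_{p=2}^d\gamma_p^2q^p,\qquad
\ALG=\int_0^1\sqrt{\nu''(q)}\,dq .
\]

\subsection{The HES SoS hierarchy}

Write $\E_i$ for expectation given $v_1,\dots,v_{i-1}$, and $\kappa_j[v_i]$ for the $j$th cumulant tensor of $v_i$ under $\E_i$. Put $D=4d^2$ and $\Lambda=\log^2n$. The program of~\cite[Section 2.3]{SS} maximizes $\E H(\sigma)$ subject to the following constraints for each $i\in[k]$:
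\begin{align}
&\norm{v_i}^2=1, \tag{P.1}\label{P1}\\
&\ip{v_i,\,v_1+\dots+v_{i-1}}=0, \tag{P.2}\label{P2}\\
&\norm{\kappa_j[v_i]}^2\le\Lambda^2n^{-j}\quad\text{for } j\in[D]\setminus\{2\}, \tag{P.3}\label{P3}\\
&\tfrac1{\delta n}I\pm\E_iv_iv_i^\sT\succeq0, \tag{P.4}\label{P4}\\
&\norm{\E_iv_iv_i^\sT-F_i(v_1,\dots,v_{i-1})}^2=o(1/n)\quad\text{for a polynomial $F_i$ of bounded degree.} \tag{P.5}\label{P5}
\end{align}
We have absorbed a factor $1+o(1)$ in \eqref{P4} into $\delta$. Two further conventions need comment.

First, \cite{SS} writes the right side of \eqref{P3} as $o(1)\,n^{-j/2}$ with no rate, and its proofs apply Gaussian moment identities as though it were zero. We fix a rate and account for the error. This rate admits every HES distribution, since \eqref{P4} forces $\norm{\E_iv_i}^2\le1/(\delta n)$ and the higher Gaussian cumulants vanish. By Lemma~\ref{lem:sphere} it also admits the spherical steps used in~\cite{SS}. We make no claim for arbitrarily slow rates.

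Second, \cite{SS} encodes \eqref{P5} through Hermite coefficients. The certificate never uses \eqref{P5}, so its encoding does not affect part 1. We verify it in the pointwise form above.

\subsection{Structure of the main argument}

Suppose for now that the steps are centered and exactly Gaussian. Then $X=\sqrt{\delta n}\,\sigma$ is the endpoint of a martingale whose conditional covariances sum to $I-R$, for a random matrix $0\preceq R\preceq I$. Maurey's observation is that
\[ Y=X+R^{1/2}z,\qquad z\sim\cN(0,I)\ \text{independent of everything else}, \]
is a standard Gaussian vector. This holds for each fixed $H$, so $Y$ is independent of $H$. Inverting the Gaussian convolution gives, for any $p$-tensor $T$,
\[ \ip{T,X^{\ot p}}=\E_z\sum_\pi(-1)^{|\pi|}\ip{T_\pi(Y),R^{\ot|\pi|}} . \]
Here $\pi$ ranges over sets of disjoint pairs in $[p]$. The tensor $T_\pi(x)$ is $T$ with $x$ inserted in every unpaired slot, and each pair of $\pi$ receives one copy of $R$.

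For $T=T_p$, independence makes $T_\pi(Y)$ a multiple of an i.i.d.\ Gaussian tensor. Its spectral norm as a matrix, together with $\norm R\le\sqrt n$, bounds every term by $O(n^{(p+1)/2})$. After rescaling, this says that $\E H(\sigma)=O(n)$. It remains to write these steps with polynomials and to allow the errors in \eqref{P3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sum-of-squares certificates}

An \emph{expression} is a real polynomial in the coordinates of the $v_i$ and the formal symbols $\E_iv_i^\alpha$, for multi-indices $|\alpha|\le D$. Cumulants are expressions. An expression is \emph{predictable at time $i$} if it involves only $v_1,\dots,v_{i-1}$ and the moment symbols of $v_1,\dots,v_i$. The \emph{axioms} are the matrices in \eqref{P4} and the scalars $\Lambda^2n^{-j}-\norm{\kappa_j[v_i]}^2$ from \eqref{P3}. We use two relations.
\begin{itemize}
\item $F\sos F'$ if $F'-F$ is a sum of terms $h^\sT Bh$, where $h$ is a vector of expressions and $B$ is a tensor product of axioms and identity matrices. We allow $F$, $F'$ and $h$ to depend polynomially on an auxiliary variable $x\in\R^n$.
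\item $F\equiv F'$ if $F'-F$ is a sum of terms $w\cdot(v_i^\alpha-\E_iv_i^\alpha)$ with $w$ predictable at time $i$.
\end{itemize}
A \emph{certificate} for $\E F\le c$ is a chain of these relations from $F$ to the constant $c$. Both are rules of the HES hierarchy~\cite[Sections 4.1--4.2]{SS}; the second is the tower property. A certificate therefore bounds every process and every pseudo-expectation that satisfies \eqref{P3} and \eqref{P4}, whatever other constraints are imposed.

Each relation below has degree bounded in terms of $d$. Chaining relations only adds identities, so our certificates have degree $O_d(1)$ and size $(kn)^{O_d(1)}$.

We use the standard inequalities $2\ip{h,h'}\sos\norm h^2+\norm{h'}^2$ and $\norm{Uh}^2\sos\norm U^2\norm h^2$. Also, $\norm h^2\sos c$ and $\norm{h'}^2\sos c'$ imply $\norm{h\ot h'}^2\sos cc'$.

\subsection{The heat operator}

For a symmetric matrix $A$ of expressions, define an operator on polynomials in $x$ by
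\[ P_A=\exp\big(\tfrac12\ip{A,\nabla^{\ot2}}\big). \]
The series terminates on each polynomial, and $P_AP_B=P_{A+B}$. For a real matrix $A\succeq0$ we have $P_Af(x)=\E f(x+A^{1/2}g)$. Call $A$ \emph{admissible} if it is a nonnegative combination of $I$ and the matrices in \eqref{P4}.

\begin{lemma}[Adding noise preserves proofs]\label{lem:heat}
If $A$ is admissible and $F\sos F'$, then $P_AF\sos P_AF'$.
\end{lemma}
\begin{proof}
For polynomials $h,h'$,
\[ P_A(hh')=\sum_{\ell\ge0}\frac1{\ell!}\,(\nabla^\ell P_Ah)^\sT A^{\ot\ell}\,(\nabla^\ell P_Ah') . \]
Indeed, for $h=e^{\ip{a,x}}$ and $h'=e^{\ip{b,x}}$ both sides equal $e^{(a+b)^\sT A(a+b)/2}hh'$, and we compare coefficients in $a$ and $b$. Hence $P_A$ turns $h^\sT Bh$ into a sum of quadratic forms in the matrices $A^{\ot\ell}\ot B$. These expand into nonnegative combinations of tensor products of axioms and identities.
\end{proof}

\subsection{Standard Gaussian facts}

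Expansion in Hermite polynomials shows that $\E\norm{\nabla^af(g)}^2\le D^a\,\E f(g)^2$ whenever $\deg f\le D$. We also use that $\norm g^2=n+O(\sqrt n)$ in every $L^s$ norm, and the following three results.

\begin{fact}[{\cite[Theorem II.13]{DS}}]\label{fact:ds}
Let $G_0$ be an $a\times b$ standard Gaussian matrix with $a\le b$. With probability at least $1-2e^{-t^2/2}$, all its singular values are within $\sqrt a+t$ of $\sqrt b$. Consequently $\opnorm{G_0G_0^\sT-bI}$ is $O_s(\sqrt{ab})$ in every $L^s$ norm.
\end{fact}

\begin{fact}[{\cite[Theorems 2.1.1 and 2.3.5]{AGZ}}]\label{fact:wigner}
Let $W$ be an $N\times N$ GOE matrix with off-diagonal variance $(1+o(1))/N$, and let $\mu$ be the semicircle law on $[-2,2]$. For bounded Lipschitz $\psi$ and $\eta>0$, the probability that $|\frac1N\tr\psi(W)-\int\psi\,d\mu|>\eta$ is $e^{-\Omega(N^2)}$.
\end{fact}

\begin{fact}[{\cite[Proposition 2]{CS}}, see also {\cite[Proposition 2]{Sub}}]\label{fact:cs}
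If $(\nu'')^{-1/2}$ is concave on $(0,1]$, then $\frac1n\max_{\norm x=1}H(x)\to\ALG$ in probability.
\end{fact}

Fact~\ref{fact:cs} is used only for part 3 of the theorem, as in~\cite{SS}.

\section{Gaussian Completion of High-Entropy Steps}\label{sec:completion}

Let $\delta\le1$ and rescale the steps:
\[
u_i=\sqrt{\delta n/k}\;v_i,\qquad X_i=u_1+\dots+u_i,\qquad M_i=\E_iu_iu_i^\sT,\qquad R_i=I-(M_1+\dots+M_i).
\]
Put $X=X_k=\sqrt{\delta n}\,\sigma$ and $R=R_k$. The axioms say that $I/k\pm M_i$ is admissible and that $\norm{\kappa_j[u_i]}^2\sos\Lambda^2$ for $j\ne2$. In particular $R_i$ is admissible, and it is predictable at time $i$.

The expression $(P_RF)(X)$ stands for the mean of $F$ at the completed vector $Y$. The next lemma says that $Y$ is close enough to Gaussian to bound sums of squares.

\begin{lemma}[Gaussian comparison]\label{lem:compare}
Let $f$ be a vector of real polynomials in $x$ of degree at most $D/2$. There is a certificate for
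\[ \E\,(P_R\norm f^2)(X)\le\Lambda^{O_d(k)}\;\E\norm{f(g)}^2 . \]
\end{lemma}
\begin{proof}
By summing over coordinates, we may assume that $f$ is scalar. Let $S=\sum_{a\ge0}\norm{\nabla^af}^2$.

\textbf{One step.} Write $\kappa_j=\kappa_j[u_i]$. Let $F$ be a polynomial in $x$ of degree at most $D$ whose coefficients are predictable at time $i$. Taylor's formula and the definition of cumulants give
\begin{equation}\label{eq:step}
F(X_i)=\big(e^{\ip{u_i,\nabla}}F\big)(X_{i-1})\equiv\big(e^{\sum_j\ip{\kappa_j,\nabla^{\ot j}}/j!}F\big)(X_{i-1})=(P_{M_i}\cK_iF)(X_{i-1}).
\end{equation}
Since $\kappa_2=M_i-\kappa_1\kappa_1^\sT$, the error operator here is
\[ \cK_i=\exp\Big(\ip{\kappa_1,\nabla}-\tfrac12\ip{\kappa_1,\nabla}^2+\sum_{j=3}^D\tfrac1{j!}\ip{\kappa_j,\nabla^{\ot j}}\Big). \]
It is the identity for centered Gaussian steps.

\textbf{The error.} On polynomials of degree at most $D$, write $\cK_i=\sum_{r=0}^D\ip{U_r,\nabla^{\ot r}}$. Each $U_r$ is a fixed linear combination of tensor products of the $\kappa_j$ with $j\neq2$, so $\norm{U_r}^2\sos\Lambda^{O_d(1)}$. By the Leibniz rule, $\cK_i(f^2)$ is a sum of $O_d(1)$ terms $(\nabla^af)^\sT U\,(\nabla^bf)$, where $U$ is $U_{a+b}$ reshaped as a matrix. Each term satisfies
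\[ 2(\nabla^af)^\sT U\,(\nabla^bf)\sos\norm{\nabla^af}^2+\norm U^2\norm{\nabla^bf}^2\sos\Lambda^{O_d(1)}S . \]
Thus $\cK_i(f^2)\sos\Lambda^{O_d(1)}S$. Apply this to every partial derivative of $f$ and sum, to get
\begin{equation}\label{eq:error}
\cK_iS\sos\Lambda^{O_d(1)}\sum_{a,b\ge0}\norm{\nabla^{a+b}f}^2\sos\Lambda^{O_d(1)}S .
\end{equation}

\textbf{Telescoping.} Let $Z_i=(P_{R_i}S)(X_i)$. The operators commute and $R_i+M_i=R_{i-1}$. So \eqref{eq:step}, followed by \eqref{eq:error} and Lemma~\ref{lem:heat}, gives
\[ Z_i\equiv(P_{R_{i-1}}\cK_iS)(X_{i-1})\sos\Lambda^{O_d(1)}Z_{i-1}. \]
At one end of this chain, $(P_Rf^2)(X)\sos Z_k$ by Lemma~\ref{lem:heat}. At the other end, $Z_0$ is the number $\E S(g)\le O_d(1)\,\E f(g)^2$.
\end{proof}

\section{Certifying the Energy}\label{sec:energy}

The matrices $2I\pm R$ are admissible. With $e=\sum_ae_a\ot e_a$, we have
\[ 4n-\norm R^2=e^\sT\big((2I-R)\ot(2I+R)\big)e, \]
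so $\norm R^2\sos4n$. The next lemma uses nothing else about $R$.

\begin{lemma}[A polynomial spectral bound]\label{lem:spectral}
Let $T=T_p$ and let $\pi$ be a set of $j\ge0$ disjoint pairs in $[p]$. There is a vector $f_\pi$ of polynomials in $x$, of degree at most $2p^2$ and with coefficients depending on $T$, such that
\[
\pm\ip{T_\pi(x),R^{\ot j}}\sos2^{j-1}n^{(p+1)/2}\big(3+\norm{f_\pi(x)}^2\big)
\qquad\text{and}\qquad
\E_T\E_g\norm{f_\pi(g)}^2=O(1/n).
\]
\end{lemma}
\begin{proof}
Put $m=p-2j$, $a=n^{2\lfloor j/2\rfloor}$ and $b=n^{2\lceil j/2\rceil}$, so that $ab=n^{2j}$ and $a\le n^j\le b\le n^{j+1}$. Reshape $T_\pi(x)$ as an $a\times b$ matrix $G$, with $\lfloor j/2\rfloor$ of the pairs indexing the rows. Let $y\in\R^a$ and $y'\in\R^b$ be the corresponding tensor powers of $R/(2\sqrt n)$. Then
\[ \ip{T_\pi(x),R^{\ot j}}=(2\sqrt n)^j\,y^\sT Gy',\qquad\norm y^2\sos1,\qquad\norm{y'}^2\sos1 . \]
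Define
\[ \lambda=n^{m+j+1},\qquad W=\lambda^{-1}\big(GG^\sT-bn^mI\big),\qquad f_\pi=W^p . \]

\textbf{The inequality.} The univariate polynomial $1-t+t^{2p}$ is nonnegative, hence a sum of squares. Substituting the symmetric matrix $W$ for $t$ gives
\[ y^\sT Wy\sos\norm y^2+\norm{W^py}^2\sos1+\norm{f_\pi}^2 . \]
Since $bn^m\le\lambda$, it follows that $\norm{G^\sT y}^2\sos\lambda(2+\norm{f_\pi}^2)$. Therefore
\[ \pm2\,y^\sT Gy'\sos\lambda^{-1/2}\norm{G^\sT y}^2+\lambda^{1/2}\norm{y'}^2\sos\lambda^{1/2}\big(3+\norm{f_\pi}^2\big). \]
This is the claim, because $n^{j/2}\lambda^{1/2}=n^{(p+1)/2}$.

\textbf{The mean.} Take $x=g$ independent of $T$. Then $G=\norm g^mG_0$, where $G_0$ is a standard Gaussian matrix independent of $g$. Hence
\[ \lambda W=\norm g^{2m}\big(G_0G_0^\sT-bI\big)+b\big(\norm g^{2m}-n^m\big)I . \]
In $L^{2p}$, the operator norms of the two terms are $O(n^{m+j})$, by Fact~\ref{fact:ds}, and $O(n^{j+1}n^{m-1/2})$. Both are $O(\lambda n^{-1/2})$. Thus
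\[ \E\norm{W^p}^2\le a\,\E\opnorm W^{2p}=O(n^{j-p})=O(1/n), \]
since $j\le p/2$ and $p\ge2$.
\end{proof}

\begin{proposition}[The certificate]\label{prop:upper}
Fix $k\ge1$ and $\delta\in(0,1]$. With probability $1-O(n^{-1/2})$ over $H$, there is a certificate for
\[ \E H(\sigma)\le n\sum_{p=2}^dc_p\gamma_p\delta^{-p/2},\qquad c_p=\sum_\pi2^{|\pi|+1}, \]
where $\pi$ ranges over sets of disjoint pairs in $[p]$.
\end{proposition}
\begin{proof}
By Markov's inequality, with the stated probability $\E_g\norm{f_\pi(g)}^2\le n^{-1/2}$ for all $p$ and $\pi$. Fix such an instance. Expanding the exponential that defines $P_{-R}$, and using Lemma~\ref{lem:spectral},
\[
P_{-R}\ip{T_p,x^{\ot p}}=\sum_\pi(-1)^{|\pi|}\ip{(T_p)_\pi(x),R^{\ot|\pi|}}\sos n^{(p+1)/2}\sum_\pi2^{|\pi|-1}\big(3+\norm{f_\pi(x)}^2\big).
\]
Apply $P_R$ to both sides by Lemma~\ref{lem:heat}, and substitute $x=X$. The left side becomes $\ip{T_p,X^{\ot p}}$. On the right, Lemma~\ref{lem:compare} certifies
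\[ \E\,(P_R\norm{f_\pi}^2)(X)\le\Lambda^{O_d(k)}n^{-1/2}\le1 \]
for large $n$. So $\E\ip{T_p,X^{\ot p}}\le c_pn^{(p+1)/2}$ has a certificate. Multiply by $\gamma_p\sqrt n\,(\delta n)^{-p/2}$ and sum over $p$.
\end{proof}

The certificate is explicit. Its terms can be computed from $H$ with $(kn)^{O_d(1)}$ arithmetic operations.

\section{Feasibility}\label{sec:feas}

We run Hessian ascent with a step covariance that is nearly a polynomial in the Hessian. Nothing in this section needs to be a SoS proof. Let $Q(x)=\nabla^2H(x)/n$, and let $\mu_q$ be the semicircle law of radius $2\sqrt{\nu''(q)}$.

\subsection{The spectrum of the Hessian}

\begin{lemma}[Uniform semicircle law]\label{lem:semi}
There is $C=C(\nu)\ge2\sqrt{\nu''(1)}$ with the following properties.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$, $|\ip{\nabla^rH(x),y_1\ot\dots\ot y_r}|\le Cn\max(1,\norm x)^d$ for all $x$, all $r\le4$ and all unit vectors $y_1,\dots,y_r$.
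\item[(b)] For each $q\in[0,1]$ and each polynomial $\psi$, \ $\sup_{\norm x^2=q}\big|\frac1n\tr\psi(Q(x))-\int\psi\,d\mu_q\big|\to0$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximum of $|\ip{T_p,y_1\ot\dots\ot y_p}|$ over unit vectors is at most twice its maximum over a $\frac1{2p}$-net in each slot. The latter involves $e^{O(n)}$ standard Gaussians, so it is $O(\sqrt n)$ with probability $1-o(1)$. This gives (a).

On that event and in the unit ball, $Q(x)$ has spectrum in $[-C,C]$ and is $C$-Lipschitz in operator norm. So we may make $\psi$ constant on each side of $[-C,C]$, and $\frac1n\tr\psi(Q(x))$ is $O(1)$-Lipschitz in $x$.

Fix $x$ with $\norm x^2=q$. Differentiating the covariance $\E H(x)H(x')=n\nu(\ip{x,x'})$ shows that the compression of $Q(x)$ to a hyperplane orthogonal to $x$ is a GOE matrix with off-diagonal variance $\nu''(q)/n$. By interlacing, compression changes $\tr\psi(Q(x))$ by $O(1)$. By Fact~\ref{fact:wigner}, a deviation larger than a fixed $\eta$ at $x$ has probability $e^{-\Omega(n^2)}$. A union bound over an $\eta$-net of size $e^{O(n)}$ proves (b).
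\end{proof}

\subsection{Unit steps with a prescribed covariance}

\begin{lemma}[Spherical cumulants]\label{lem:sphere}
If $\theta$ is uniform on the unit sphere of $\R^N$, then $\norm{\kappa_j[\theta]}=O_j(N^{-j/2})$ for $j\ne2$.
\end{lemma}
\begin{proof}
Write $\Psi(a)=\log\E e^{\ip{a,\theta}}=\sum_{m\ge1}\beta_m\norm a^{2m}$ near $0$. The odd cumulants vanish. Since $\norm\theta=1$, we have $\Delta\Psi+\norm{\nabla\Psi}^2=1$, that is,
\[ 2m(N+2m-2)\beta_m+4\sum_{\ell=1}^{m-1}\ell(m-\ell)\beta_\ell\beta_{m-\ell}=\mathbf 1_{m=1}. \]
By induction, $\beta_m=O_m(N^{1-2m})$. The tensor $\kappa_{2m}$ is $(2m)!\,\beta_m$ times the symmetrization of $I^{\ot m}$. Its norm is therefore $O_m(N^{1-3m/2})$, which is $O_m(N^{-m})$ for $m\ge2$.
\end{proof}

\begin{lemma}[One step]\label{lem:unit}
Fix $K\ge1$. Let $x\in\R^n$ and $0\preceq B\preceq KI$ with $\tr B=(1+o(1))n$. There is a symmetric random unit vector $v\perp x$ that satisfies \eqref{P3} and whose covariance $\Sigma$ obeys
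\[ \Sigma\preceq(2K/n)I,\qquad\norm{\Sigma-B/n}=o(n^{-1/2}). \]
Moreover, $v$ is a function of some $v'\sim\cN(0,\Sigma)$ with $\E\norm{v-v'}^2=o(1)$. The error terms depend on $x$ and $B$ only through $\tr B$.
\end{lemma}
\begin{proof}
Compress $B$ to a hyperplane orthogonal to $x$. This changes $B$ by at most $2K$ in Frobenius norm and leaves a trace $t=(1+o(1))n$. Cut the sorted eigenvalues of the compression into $L=\lceil\log n\rceil$ consecutive blocks of sizes $N_\ell=\Theta(n/L)$. Replace each eigenvalue by the mean $b_\ell$ of its block, and call the result $B'$. The widths of the blocks sum to at most $K$, so $\norm{B'-B}^2=O(n/L)$.

Let the $\theta_\ell$ be independent, with $\theta_\ell$ uniform on the unit sphere in the span of the eigenvectors of block $\ell$. Set
\[ v=\sum_\ell\rho_\ell\theta_\ell,\qquad\rho_\ell^2=b_\ell N_\ell/t . \]
Then $\norm v=1$, $v\perp x$ and $\Sigma=B'/t$, which gives both bounds on $\Sigma$. Cumulants of independent vectors add. So for $j\ne2$, Lemma~\ref{lem:sphere} gives
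\[ \norm{\kappa_j[v]}\le O_j(1)\sum_\ell(b_\ell/t)^{j/2}=O(Ln^{-j/2})\le\Lambda n^{-j/2}. \]
Finally, let $v'=\sum_\ell\rho_\ell\chi_\ell\theta_\ell$, where $\chi_\ell>0$ and the $N_\ell\chi_\ell^2$ are independent chi-squared variables with $N_\ell$ degrees of freedom. Then $v'\sim\cN(0,\Sigma)$, and rescaling its blocks recovers $v$. Also $\E\norm{v-v'}^2\le\sum_\ell\rho_\ell^2\,\E(\chi_\ell^2-1)^2=O(L/n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\textbf{Parameters.} Take $k=\lceil8C/(\eps\,\ALG)\rceil$, $q_i=(i-1)/k$ and $s_i=\sqrt{\nu''(q_i)}$. There are $K=O(\eps^{-3/2})$ and polynomials $\phi_1,\dots,\phi_k$, independent of $n$, such that
\begin{equation}\label{eq:phi}
0\le\phi_i\le K\ \text{ on }[-C,C],\qquad\int\phi_i\,d\mu_{q_i}=1,\qquad\int t\,\phi_i(t)\,d\mu_{q_i}(t)\ge(2-\eps)s_i .
\end{equation}
If $s_i=0$, take $\phi_i=1$. Otherwise consider the ramp that rises from $0$ at $(2-\eps)s_i$ to $1$ at $(2-\eps/2)s_i$. Its integral against $\mu_{q_i}$ is $\Omega(\eps^{3/2})$. After normalization it satisfies \eqref{eq:phi}, with strict inequality in the last condition. By the Weierstrass theorem we can approximate it on $[-C,C]$ by a polynomial that is positive there, and normalize again.

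Put $\delta=1/(2K)$. Proposition~\ref{prop:upper} with this $k$ and $\delta$ proves part 1.

\textbf{The process.} Fix an instance that satisfies Lemma~\ref{lem:semi}(a), and satisfies (b) with error $o(1)$ for the polynomials $\phi_i(t)$ and $t\phi_i(t)$ at each $q_i$. Let $\sigma_0=0$. Given $x=\sigma_{i-1}$ with $\norm x^2=q_i$, the matrix $B=\phi_i(Q(x))$ meets the hypotheses of Lemma~\ref{lem:unit}. Draw $v_i$ from that lemma, with covariance $\Sigma_i$, and set $\sigma_i=x+v_i/\sqrt k$. Then $\norm{\sigma_i}^2=i/k$. The constraints \eqref{P1}--\eqref{P4} hold by construction, and \eqref{P5} holds with $F_i=\phi_i(Q(\sigma_{i-1}))/n$.

\textbf{Its energy.} Since $\norm{Q(x)}\le C\sqrt n$,
\[ \ip{Q(x),\Sigma_i}=\tfrac1n\tr\big(Q(x)\phi_i(Q(x))\big)+o(1)\ge(2-\eps)s_i-o(1). \]
The step is symmetric, so the first and third order Taylor terms have mean zero. Lemma~\ref{lem:semi}(a) bounds the remainder, giving
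\[ \frac{\E_iH(\sigma_i)-H(\sigma_{i-1})}n\ge\frac{\ip{Q(x),\Sigma_i}}{2k}-\frac C{k^2}\ge\frac{(1-\eps/2)s_i}k-\frac C{k^2}-o(1). \]
The function $\sqrt{\nu''}$ is nondecreasing and at most $C$, so $\frac1k\sum_is_i\ge\ALG-C/k$. Summing over $i$ yields
\[ \tfrac1n\E H(\sigma)\ge(1-\eps/2)\ALG-2C/k-o(1)\ge(1-3\eps/4)\ALG-o(1). \]

\textbf{Gaussian steps.} Draw each $v_i$ together with the vector $v_i'$ of Lemma~\ref{lem:unit}. The steps $v_1',\dots,v_{i-1}'$ determine $v_1,\dots,v_{i-1}$, and given them $v_i'\sim\cN(0,\Sigma_i)$. The low-degree clause of Definition~\ref{def:hes} holds in mean square, because $\norm{\Sigma_i}^2\le1/(\delta n)=o(1)$. So the $v_i'$ are high-entropy steps. The norm of their output $\sigma'$ has bounded moments, and $\E\norm{\sigma-\sigma'}^2=o(1)$. Lemma~\ref{lem:semi}(a) and the Cauchy--Schwarz inequality give $\E|H(\sigma')-H(\sigma)|=o(n)$.

Both processes thus have energy at least $(1-3\eps/4-o(1))\,n\,\ALG$. This proves part 2, and part 3 follows from Fact~\ref{fact:cs}.\qed

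\section{Discussion}

Proposition~\ref{prop:upper} does not use the norm constraint \eqref{P1}. Without that constraint the power $\delta^{-d/2}$ is optimal for the pure model $\nu(q)=q^d$, as one sees by dilating the Gaussian process of Section~\ref{sec:feas}. We do not know whether completion can be combined with \eqref{P1} to certify $(1+\eps)\,n\,\ALG$. The problem of removing the constant factor, raised in~\cite{SS}, is not settled here.

\begin{thebibliography}{DHPT24}
\small
\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem[BGL17]{BGL} V.~Bhattiprolu, V.~Guruswami and E.~Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. APPROX/RANDOM 2017. arXiv:1605.00903.
\bibitem[CS17]{CS} W.-K. Chen and A.~Sen. Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. \emph{Comm. Math. Phys.} 350, 2017.
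\bibitem[DHPT24]{DHPT} I.~Diakonikolas, S.~B. Hopkins, A.~Pensia and S.~Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194, 2024.
\bibitem[DS01]{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 2001.
\bibitem[EL13]{EL} R.~Eldan and J.~Lehec. Bounding the norm of a log-concave vector via thin-shell estimates. arXiv:1306.3696, 2013.
\bibitem[Erc26]{Erc} E.~Ercan. Vector balancing in convex order. arXiv:2609.38228, 2026.
\bibitem[HKP+17]{HKP} S.~B. Hopkins, P.~K. Kothari, A.~Potechin, P.~Raghavendra, T.~Schramm and D.~Steurer. The power of sum-of-squares for detecting hidden structures. FOCS 2017.
\bibitem[HSS15]{HSS} S.~B. Hopkins, J.~Shi and D.~Steurer. Tensor principal component analysis via sum-of-squares proofs. COLT 2015. arXiv:1507.03269.
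\bibitem[JSS24]{JSS} D.~Jekel, J.~S. Sandhu and J.~Shi. Potential Hessian ascent: the Sherrington--Kirkpatrick model. arXiv:2408.02360, 2024.
\bibitem[SS24]{SS} J.~S. Sandhu and J.~Shi. Sum-of-Squares \& Gaussian Processes I: Certification. arXiv:2401.14383, 2024.
\bibitem[Sub21]{Sub} E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} 74, 2021. arXiv:1812.04588.
\end{thebibliography}

\end{document}
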